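\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathrm H}
\newcommand{\ol}{\overline}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title{Semistable reduction for families of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

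\begin{abstract}
Let $X\to S$ be a projective family with a linearized action of a reductive group scheme and with spherical generic fiber. When $S$ is of finite type over a field or a complete discrete valuation ring, we make the family semistable by an alteration of $S$ and an equivariant modification of $X$. This proves the conjecture of Abramovich and Karu for such families in positive and mixed characteristic. When $S$ is the spectrum of a ring of integers, we also resolve the singularities of $X$ without changing the base.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an excellent integral scheme with function field $K$, and let $G$ be a reductive $S$-group scheme. A \emph{spherical family} is an integral scheme $X$, proper over $S$, with an action of $G$ and an $S$-ample $G$-linearized line bundle, such that $X_{\ol K}$ is integral and has a dense orbit under a Borel subgroup. We write $O\subset X_K$ for the open $G$-orbit. Equivariant degenerations of toric varieties, flag varieties, symmetric varieties and group compactifications are examples. We do not ask that $X$ be flat or normal, or that the stabilizers on $O$ be reduced.

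A morphism $X'\to S'$ of regular schemes is \emph{semistable} if it is log smooth with respect to strict normal crossings (snc) divisors $E\subset X'$ and $D\subset S'$ whose local equations satisfy $t_i=\prod_{j\in I_i}x_j$ with the $I_i$ pairwise disjoint. For an alteration $S'\to S$, let $X_{S'}$ denote the closure of the generic fiber in $X\times_SS'$. Abramovich and Karu conjectured that every family can be made semistable. We quote the general form given by Adiprasito, Liu and Temkin.

\begin{conjecture}[{\cite[Conjecture 0.2]{AK}, \cite[Conjecture 1.1]{ALT}}]\label{conj}
For a dominant finite type morphism $X\to S$ of integral quasi-excellent schemes, there are a projective alteration $S'\to S$ and a projective modification $X'\to X_{S'}$ such that $X'\to S'$ is semistable.
\end{conjecture}

In characteristic $0$, this was proved over curves in \cite{KKMS}, in a weak form in \cite{AK}, and in full in \cite{ALT}. In positive and mixed characteristic, families of curves are treated by de Jong \cite{dJ97}, but the general case is open. We prove Conjecture \ref{conj} for spherical families, with no condition on the characteristic or on the dimensions.

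\begin{theorem}\label{thm:main}
Let $S$ be separated and of finite type over a field or a complete discrete valuation ring, and let $X\to S$ be a spherical family. Then there are a projective alteration $S'\to S$ and a $G$-equivariant projective modification $X'\to X_{S'}$ such that $X'\to S'$ is semistable. The modification is an isomorphism over the open orbit, and this orbit is the generic fiber of $X'\setminus E$.
\end{theorem}

We recall what was known. In characteristic $0$, the local structure theorem \cite{BLV} shows that toroidal embeddings of $O$ are locally toric, and stable degenerations were studied by Alexeev and Brion \cite{AB}. In characteristic $p$ the local structure theorem fails in general. Tange \cite{Tange} constructed equivariant resolutions for a class of spherical varieties which includes group embeddings and, for $p\ne2$, symmetric varieties. Mart\'inez-N\'u\~nez \cite{MN} did so for torus actions of complexity at most $3$.

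Theorem \ref{thm:main} gives an equivariant form of de Jong's theorem in any complexity.

\begin{corollary}\label{cor}
Let a connected reductive group act linearly on a projective variety $X$ over an algebraically closed field. Assume that the general orbits are spherical, as is the case for a torus. Then $X$ has a smooth projective equivariant alteration.
\end{corollary}

When $\dim S\le1$, no base change is needed to make the total space regular.

\begin{theorem}\label{thm:res}
Let $S$ be the spectrum of a field, of an excellent discrete valuation ring, or of a Dedekind domain of characteristic $0$. Every spherical family $X\to S$ has a $G$-equivariant projective modification $X'\to X$ with $X'$ regular. The closure of $X'_K\setminus O$, together with finitely many closed fibers, is the support of an snc divisor.
\end{theorem}

For general schemes of mixed characteristic, resolution is available in dimension at most $3$ \cite{CP}.

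The main obstacle in both theorems is the lack of a local model, since neither the base field nor the group action need be separable. We work with valuations instead, following Temkin's approach to stable reduction of curves \cite{Tem10}. We prove that the valuations which arise from equivariant modifications are Abhyankar over the base (Proposition \ref{prop:abh}). Such valuations can be uniformized by the method of Knaf and Kuhlmann \cite{KK}. We then patch the local uniformizations, using the fact that any further equivariant modification is monomial (Proposition \ref{prop:mono}). Both propositions rest on lifting powers of Borel eigenfunctions, which Knop \cite{Knop} used over a field. The last step combines the polyhedral theorem of \cite{ALT} with a covering construction of Kresch and Vistoli \cite{KV}, which replaces Kawamata's trick.

\section{Models and valuations}

Throughout, $f$ denotes the map to the base, $n=\dim X_K$, and $X\to S$ is a spherical family. We may assume that $S$ is normal. All alterations of $S$ are normal and projective, with function field inside a fixed algebraic closure $\ol K$.

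\subsection{Stable points}\label{sec:stable}
A \emph{model} over an alteration $S'$ is a normal integral $G$-scheme $Y$ with an $S'$-ample linearized line bundle and an equivariant proper birational morphism to $X_{S'}$. This morphism is an isomorphism over the open orbit, which we still call $O$. Let $H_Y$ be the closure of the complement of $O$ in the generic fiber. Since $G$ is smooth, the normalized blow-up of a nonzero $G$-stable ideal on $Y$ is a model. So is the normalization of $Y_{S''}$ for a further alteration $S''$. We call it the \emph{pullback} of $Y$.

A point of $Y$ is \emph{stable} if its closure is $G$-stable. As $G$ is smooth with connected fibers, the generic points of a $G$-stable closed subset are stable, and its reduced ideal is $G$-stable. A prime divisor which misses $O$ is $G$-stable. Indeed, it is a component either of $H_Y$ or of the preimage of a closed subset of $S'$.

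For $y\in Y$, let $y^\sharp$ be the image under the action map of the generic point of $G_{\kappa(y)}$. This point is stable, and $y\mapsto y^\sharp$ commutes with morphisms of models. Separable points are dense in the fibers of $G$, and they lift to \'etale local sections. Hence every neighborhood of $y^\sharp$ contains a translate of $y$, \'etale locally on $S'$. In particular, an \'etale local and translation invariant property which holds near $y^\sharp$ also holds near $y$. We refer to this as \emph{translation}.

A rational function is a \emph{boundary function at $y$} if it is invertible on $W\cap O$ for some neighborhood $W$ of $y$. This condition is preserved by pulling back to other models.

\begin{remark}\label{rem:blowup}
If $g,h\in\OO_{Y,y}$ are boundary functions at $y$, then the components of their divisors through $y$ are $G$-stable. Therefore $(g,h)$ is the stalk of a $G$-stable ideal, namely the sum of two divisorial ideals.
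\end{remark}

\begin{lemma}\label{lem:blowup}
Let $Y$ be a model over $S'$, let $\Delta\subsetneq O$ be closed, and let $\varphi$ be a nonzero rational function. There is a model $Y'\to Y$ over $S'$ such that, for every stable point $\xi\in Y'$, we have $\xi\notin\ol\Delta$ and one of $\varphi^{\pm1}$ is regular at $\xi$.
\end{lemma}

\begin{proof}
Both conditions persist on higher models, and $G$-stable ideals extend from the preimage of an open subset of $S'$ by schematic closure. So we may assume $S'=\Spec R$. Let $L$ be an ample linearized bundle, and let $s$ be a nonzero section of a power $L^d$. The $R$-module $R[G]$ is projective \cite[I, 3.3.1]{RG}. Hence there is a smallest $G$-submodule $M_s\subset\HH^0(Y,L^d)$ containing $s$. Let $I_s$ be its base ideal, which is $G$-stable and is the unit ideal on $O$.

On a model where $I_s$ is invertible, $M_s$ generates the linearized line bundle $I_sL^d$. The sections of this bundle which vanish at a given stable point form a $G$-submodule. By minimality of $M_s$, the section $s$ generates $I_sL^d$ at every stable point.

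For the first condition, take $s$ vanishing on $\Delta$. For the second, write $\varphi=s/t$ and make $I_s$, $I_t$ and $I_s+I_t$ invertible. Then one of $s,t$ divides the other at each stable point.
\end{proof}

\subsection{Eigenfunctions}
Cover $S$ by finitely many affine \'etale $S$-schemes over which $G$ is split, and fix a Borel subgroup $B$ over each of them. An \emph{eigenfunction} or \emph{eigensection} is a nonzero eigenvector of $B$. Let $\Delta\subsetneq O$ be a closed subset containing the images of the complements of the open $B$-orbits. By Lemma \ref{lem:blowup}, we may replace $X$ by a model and make the following assumption.

\begin{assumption}\label{ass}
On every model, $\ol\Delta$ contains no stable point. In particular, eigenfunctions are boundary functions at all stable points.
\end{assumption}

\begin{lemma}\label{lem:lift}
Assume that the base is affine and that $G$ is split. Let $L$ be an ample linearized bundle on a model $Y$, let $\zeta\in Y$ be stable, and let $C\subsetneq\ol{\{\zeta\}}$ be closed and $G$-stable, possibly empty. Then some positive power of $L$ has an eigensection which vanishes on $C$ but not at $\zeta$.
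\end{lemma}

\begin{proof}
Let $R$ be the base ring and $A=\bigoplus_d\HH^0(Y,L^d)$. Let $\mf p\subset\mf c\subset A$ be the ideals of $\zeta$ and $C$. For large $d$, the $G$-module $(\mf c/\mf p)_d$ is nonzero, and it is finite and torsion-free over the domain $R/(\mf p\cap R)$. By the Lie--Kolchin theorem over the fraction field of this domain, it contains an eigenvector $v$.

Let $\mathcal L$ be the line bundle on $G/B$ for which the eigenvectors having the weight of $v$ in a $G$-module $N$ correspond to $(N\otimes\HH^0(\mathcal L))^G$; see \cite[\S4]{FvdK}. By \cite[Proposition 6 and Theorem 12]{FvdK}, over any base ring, every invariant in a quotient of a finitely generated $G$-algebra has a power which lifts to an invariant. Apply this to
\[
\bigoplus_e A_{de}\otimes\HH^0(\mathcal L^e)\longrightarrow\bigoplus_e (A/\mf p)_{de}\otimes\HH^0(\mathcal L^e).
\]
We find that some $v^e$ lifts to an eigenvector in $A_{de}$. This lift lies in $\mf c\setminus\mf p$.
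\end{proof}

\begin{proposition}\label{prop:mono}
Let $Y'\to Y$ be a morphism of models over the same base. \'Etale locally on $Y$, it is the normalized blow-up of a fractional ideal generated by functions which are invertible on the preimage of $O$.
\end{proposition}

\begin{proof}
We may assume that the base is affine and that $G$ is split. By translation and Assumption \ref{ass}, it is enough to work over $W=Y\setminus\ol\Delta$. Let $L$ be an ample linearized bundle on $Y'$. By Lemma \ref{lem:lift} and quasi-compactness, there are eigensections $s_0,\dots,s_m$ of some $L^d$ which have no common zero among the stable points.

Let $C_j$ be the union of the components of $\operatorname{div}(s_j)$ which miss $O$. The other components lie in $\ol\Delta$. The set $\bigcap_jC_j$ is closed, $G$-stable and has no stable point, so it is empty. Thus the $s_j$ generate $L^d$ over $W$. They define a proper birational morphism from $Y'|_W$ to the blow-up of $W$ along the fractional ideal $(s_j/s_0)_j$. This morphism is finite because $L$ is ample, so it is the normalization. Finally, the eigenfunctions $s_j/s_0$ are invertible on $O\setminus\Delta$.
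\end{proof}

\subsection{The valuation attached to a point}\label{sec:val}
We use two cofiltered systems of models $X_i\to S_i$:
\begin{enumerate}[(a)]
\item all models over all alterations of $S$;
\item all models over $S$ itself, when $S$ is regular of dimension at most $1$.
\end{enumerate}
Let $F$ and $K_\infty$ be the unions of the function fields of the $X_i$ and of the $S_i$. Thus $K_\infty=\ol K$ in case (a), and $K_\infty=K$ in case (b).

Let $(y_i)$ be a point of the topological inverse limit of the $X_i$. Put $\xi_i=y_i^\sharp$ and $s_i=f(\xi_i)$. By Lemma \ref{lem:blowup},
\[
V=\bigcup_i\OO_{X_i,\xi_i}
\]
is a valuation ring of $F$, and each element of $F^\times$ is a boundary function at $\xi_i$ for large $i$. Moreover $V\cap K_\infty=\bigcup_i\OO_{S_i,s_i}$. Let $\Gamma_K\subset\Gamma$ be the value groups of $K_\infty\subset F$, and let $\kappa_K\subset\kappa$ be the residue fields.

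\begin{proposition}\label{prop:abh}
The valuation ring $V$ is Abhyankar over $K_\infty$, that is,
\[
\dim_{\mathbf Q}(\Gamma/\Gamma_K)\otimes\mathbf Q+\trdeg(\kappa/\kappa_K)=n.
\]
\end{proposition}

\begin{proof}
The inequality $\le$ holds for every valuation. For the converse we may assume that $S$ is affine and that $G$ is split. Indeed, an \'etale base change on $S$, with a compatible choice of points above the $\xi_i$, replaces $V$ and $V\cap K_\infty$ by local-\'etale extensions. These are valuation rings, and the left side is unchanged.

Let $\Lambda$ be the group of weights of eigenfunctions in $F$, and let $\Lambda_0$ be the subgroup of weights of eigenfunctions in $V^\times$. Since $B$ has a dense orbit, two eigenfunctions of the same weight differ by an element of $K_\infty^\times$. Hence the valuation embeds $\Lambda/\Lambda_0$ in $\Gamma/\Gamma_K$.

Choose $i$ so large that, with $\xi=\xi_i$ and $s=s_i$, the following hold.
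\begin{enumerate}[(i)]
\item Every element of $\Lambda_0$ is the weight of an eigenfunction which is a unit at $\xi$.
\item The extension $\kappa_K/\kappa(s)$ is algebraic.
\item The morphism $X_i\to S_i$ is equidimensional.
\end{enumerate}
Condition (i) can be met because $\Lambda_0$ is finitely generated. Condition (ii) can be met because the transcendence degrees of the fields $\kappa(s_i)$ over the residue field of $S$ are bounded. Both persist as $i$ grows. Condition (iii) is automatic in case (b), and is obtained by flattening \cite[I, 5.2.2]{RG} in case (a). As $S_i$ is normal, (iii) implies that $X_i\to S_i$ is open \cite[14.4.4]{EGA}. Consequently, a rational function on $S_i$ which is a unit at some point above $s$ is a unit at $s$.

We construct stable points $\zeta_0,\dots,\zeta_l=\xi$ in the fiber over $s$, each a specialization of the previous one, and eigenfunctions $\varphi_0,\dots,\varphi_{l-1}\in\OO_{X_i,\xi}$. Let $\zeta_0$ be a generic point of the fiber which specializes to $\xi$. Suppose $\zeta_j\ne\xi$. Over an affine neighborhood of $s$, Lemma \ref{lem:lift} gives an eigensection vanishing at $\xi$ but not at $\zeta_j$, and another not vanishing at $\xi$. A ratio of their powers is an eigenfunction $\varphi_j\in\mf m_\xi$ which is a unit at $\zeta_j$. Let $\zeta_{j+1}$ be a generic point of $\{\varphi_j=0\}\cap\ol{\{\zeta_j\}}$ which specializes to $\xi$. It is stable by Assumption \ref{ass}. Each step lowers the dimension by one, so the process stops, and
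\[
\trdeg(\kappa/\kappa_K)\ge\trdeg(\kappa(\xi)/\kappa(s))=n-l
\]
by (ii).

It remains to see that the weights of the $\varphi_j$ are linearly independent modulo $\Lambda_0$. If not, (i) gives a nontrivial relation $\prod_j\varphi_j^{a_j}=cu$, where $u$ is a unit at $\xi$ and $c$ is a rational function on $S_i$. All the $\varphi_j$ are units at $\zeta_0$. Hence so is $c$, and therefore $c$ is a unit at $s$. It follows that $\prod_j\varphi_j^{a_j}$ is a unit at $\xi$. Let $j$ be least with $a_j\ne0$. Then $\varphi_j$ vanishes at $\zeta_{j+1}$, while all later factors are units there. This is a contradiction, so $\rk(\Lambda/\Lambda_0)\ge l$.
\end{proof}

It follows that $F$ is finite over a rational function field over $K_\infty$ carrying a Gauss valuation. In particular, $\Gamma/\Gamma_K$ and $\kappa/\kappa_K$ are finitely generated. Recall that a valued field is \emph{defectless} if every finite extension of its henselization has degree equal to the ramification index times the residue degree.

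\begin{theorem}[{Kuhlmann \cite[Theorem 1.1]{Kuh}}]\label{thm:kuh}
A finitely generated Abhyankar extension of a defectless valued field is defectless.
\end{theorem}

This applies over $K_\infty$, which is algebraically closed, trivially valued, or the fraction field of an excellent discrete valuation ring.

\begin{lemma}\label{lem:compact}
Suppose that a family of open subsets of the $X_i$ is given, and that every point $(y_i)$ of the limit has a component in one of them. Then some model is covered by the preimages of finitely many of these open sets. The same holds for the fibers over a fixed point of $S$.
\end{lemma}

\begin{proof}
In each model, take the complement of the union of all available preimages. These complements form a cofiltered system of Noetherian spectral spaces with empty limit. So one of them is empty \cite[Tag 0A2W]{Stacks}.
\end{proof}

\section{Log smooth reduction}

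\subsection{Logarithmic preliminaries}
Log structures are taken in the \'etale topology. Log regular schemes and log smooth morphisms are understood to be fine and saturated (fs). The \emph{boundary} is the locus where the log structure is nontrivial. We use the following facts from \cite[4.1, 8.2, 11.6]{Kato} and \cite[2.6, 4.3, 5.6, 5.8]{Niz}.
\begin{enumerate}[(L1)]
\item A log regular scheme is normal. If $j\colon U\to Y$ is the complement of its boundary, then $U$ is dense, $M=\OO_Y\cap j_*\OO_U^\times$, and $M^{\rm gp}=j_*\OO_U^\times$.
\item A scheme which is log smooth over an integral log regular base is log regular. Its boundary is the union of the preimage of the boundary of the base and the closure of the boundary of the generic fiber.
\item On a log regular scheme, the log blow-up of a coherent fractional ideal in $M^{\rm gp}$ is the normalized blow-up of the fractional ideal of $\OO_Y$ that it generates. It is log \'etale.
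\item A quasi-compact log regular scheme becomes regular with snc boundary after log blow-ups.
\end{enumerate}

\begin{lemma}\label{lem:logblowup}
If a model $Y$ is log regular with $G$-stable boundary, then each log blow-up of $Y$ is a model.
\end{lemma}

\begin{proof}
The action and the projection $a,p\colon G\times_SY\to Y$ are smooth, and by (L1) they induce the same log structure. Let $J$ be the ideal to be blown up. On a geometric fiber of $p$, the sheaf $M/\OO^\times$ is constant, so the coherent ideals $a^*J$ and $p^*J$ are locally constant. The fiber is connected and they agree at the identity. Hence $a^*J=p^*J$.
\end{proof}

For the rest of this section and the next, $S$ is as in Theorem \ref{thm:main}, over a field or complete discrete valuation ring $R_0$. We may assume that $S$ is flat over $R_0$. An \emph{snc pair} $(S',D)$ is a regular alteration $S'$, quasi-projective over $R_0$, with an snc divisor $D$. If $R_0$ is not a field, we require $D$ to contain the special fiber. By de Jong \cite[Theorems 4.1 and 6.5]{dJ96}, every alteration is dominated by an snc pair whose divisor contains the preimage of any given proper closed subset.

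A model $Y$ over an snc pair carries the log structure of functions invertible off $H_Y\cup f^{-1}(D)$. By (L1) and (L2), this is the only log structure which can make $Y$ log smooth with trivial locus $O$ in the generic fiber. The same holds \'etale locally on $Y$.

Log smoothness is preserved by pullback along a morphism of snc pairs. Indeed, the fs base change is normal, is finite over the ordinary base change, and has dense trivial locus. So it is the pullback defined in \S\ref{sec:stable}.

\subsection{Uniformization along one valuation}

\begin{proposition}\label{prop:local}
In the system \textup{(a)}, let $(y_i)$ be a point of the limit. For some $i$ there is an snc pair $(S_i,D)$ over which $X_i$ is log smooth near $y_i$.
\end{proposition}

\begin{proof}
We keep the notation of \S\ref{sec:val}. By translation, we may replace $y_i$ by $\xi_i$.

We first describe $V$, as in \cite[Theorem 3.4]{KK}. Since $\Gamma_K$ is divisible, the group $\Gamma/\Gamma_K$ is free. Choose $x=(x_1,\dots,x_r)$ in $V$ whose values form a basis of it. Since $\kappa_K$ is algebraically closed, we can choose $w=(w_1,\dots,w_{n-r})$ in $V$ lifting a separating transcendence basis of $\kappa/\kappa_K$. Here we have used Proposition \ref{prop:abh}. Put $F_0=\ol K(x,w)$ and $V_0=V\cap F_0$. The finite extension $F/F_0$ has ramification index $1$ at $V$ and separable residue extension. By Theorem \ref{thm:kuh}, its henselized degree is its residue degree.

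Choose $\theta\in F$ integral over $V_0$, reducing to a nonzero primitive element of the residue extension, and lying in the maximal ideals of the other extensions of $V_0$ to $F$. Its characteristic polynomial $P\in V_0[T]$ reduces to a power of $T$ times the minimal polynomial of the residue of $\theta$. Thus $P'(\theta)\in V^\times$. It follows that $F=F_0(\theta)$ and that $V$ is a localization of $V_0[\theta]$.

Call an element $cx^\gamma$, with $c\in\ol K^\times$ and $\gamma\in\ZZ^r$, a \emph{monomial}. The value of a polynomial in $x$ and $w$ is the least value of its terms. Hence $V$ is a localization of the ring generated by $w$, $\theta$ and the monomials lying in $V$.

Choose a model $X_1\to S_1$ on which $x,w,\theta$ are regular at $\xi_1$ and the $x_k$ are boundary functions there. Choose a nonzero $h\in\OO_{X_1,\xi_1}$ vanishing on $H_{X_1}$, and write $h=um_0$ with $u\in V^\times$ and $m_0$ a monomial. Let $s\in S$ be the image of $\xi_1$. Localizations below are taken at the center of $V$. There is a finite set $m$ of monomials in $V$, containing $x$, such that
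\begin{itemize}
\item the localization of $\OO_{S,s}[w,m]$ contains the coefficients of $P$, and
\item the localization of $\OO_{S,s}[w,m,\theta]$ contains $u$ and $\OO_{X_1,\xi_1}$.
\end{itemize}
Take an snc pair $(S_2,D)$ over $S_1$ such that the coefficients of $m_0$ and of the monomials in $m$ are invertible functions on $S_2\setminus D$. Up to a unit, each element of $m$ is then a ratio of two products of the $x_k$ and of local equations of $D$ at $s_2$.

Let $Z$ be the normalization of $\Spec\OO_{S_2,s_2}[w,m]$. It is an open subset of a log blow-up of the affine space with coordinates $x,w$ and boundary $D\cup\{\prod x_k=0\}$. So $Z$ is log smooth over the base. Let $A$ be the localization of $\OO(Z)[\theta]$. Since $P'(\theta)$ is a unit and $Z$ is normal, $A$ is local-\'etale over $Z$. In particular, $A$ is normal.

By the choice of $m$, the ring $A$ is also the localization of the normalization of the ring generated by $\OO_{X_1,\xi_1}$, $\OO_{S_2,s_2}$ and $m$. Apply Remark \ref{rem:blowup} to the numerators and denominators of the elements of $m$, on the pullback of $X_1$ to $S_2$. Blowing up the resulting ideals gives a model $X_2$ with $\OO_{X_2,\xi_2}=A$.

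Thus $X_2$ is log smooth near $\xi_2$ for a log structure whose trivial locus in the generic fiber is $\{\prod x_k\ne0\}$. Near $\xi_2$, this locus contains $O$ because the $x_k$ are boundary functions. It is contained in $O$ because $h=um_0$ is invertible on it.
\end{proof}

\subsection{Patching}

\begin{theorem}\label{thm:logsmooth}
Some model is log smooth over an snc pair.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:local} and Lemma \ref{lem:compact}, there are finitely many open sets $U_j\subset X_j$, log smooth over snc pairs $(S_j,D_j)$, whose preimages cover a model $X_*\to S_*$. Let $Y_j$ be the pullback of $X_j$ to $S_*$. Apply Proposition \ref{prop:mono} to $X_*\to Y_j$. It gives finitely many \'etale charts, and on each of them finitely many functions invertible on $O$.

Choose a closed subset $C\subsetneq S_*$ containing the preimages of the $D_j$, such that the divisors of all these functions lie over $H_{Y_j}\cup f^{-1}(C)$. Let $(S',D)$ be an snc pair over $S_*$ with $D$ containing the preimage of $C$.

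The pullback $U_j'$ of $U_j$ is log smooth over $(S',D)$. Our functions are invertible off its boundary, so they are sections of $M^{\rm gp}$ by (L1). By (L3), the pullback of $X_*$ to $S'$ is, \'etale locally over $U'_j$, a log blow-up of $U_j'$. The preimages of the $U_j'$ cover this pullback, so it is log smooth.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{A covering lemma}
A regular scheme with an snc divisor has a cone complex, with one cone for each stratum. Projective subdivisions of it define log blow-ups. We use the terminology of \cite[\S2]{ALT}. A \emph{lattice alteration} replaces the lattices of the cones by compatible sublattices of finite index. A map of regular complexes is \emph{semistable} if it sends each cone onto a cone and is surjective on the corresponding lattices. A \emph{local isomorphism} maps each cone isomorphically onto a cone, lattices included.

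\begin{theorem}[{\cite[Theorem 2.7]{ALT}}]\label{thm:alt}
Let $\Theta\to\Sigma$ be a map of finite cone complexes. There are a projective subdivision $\Sigma_1\to\Sigma$, a lattice alteration $\Sigma'\to\Sigma_1$, and a projective subdivision $\Theta'\to\Theta\times_\Sigma\Sigma'$ such that $\Theta'$ and $\Sigma'$ are regular and $\Theta'\to\Sigma'$ is semistable.
\end{theorem}

The indices of the lattice alteration may be divisible by a residue characteristic. Cyclic covers then acquire singularities, so we realize $\Sigma'$ by the method of \cite{KV}.

\begin{lemma}\label{lem:cover}
Let $(S,D)$ be an snc pair with cone complex $\Sigma$. Let $\Sigma'\to\Sigma_1\to\Sigma$ be a lattice alteration of a projective subdivision, with $\Sigma'$ regular. Then there is an snc pair $(S',D')$ over $(S,D)$ whose cone complex maps to $\Sigma'$, over $\Sigma$, by a local isomorphism.
\end{lemma}

\begin{proof}
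Let $S_1\to S$ be the log blow-up defined by $\Sigma_1$. Let $v_1,\dots,v_m$ be the primitive generators of the rays of $\Sigma'$. Let $\phi_i$ be the function, linear on each cone, with $\phi_i(v_j)=\delta_{ij}$. Choose $e>0$ such that the $e\phi_i$ are integral on $\Sigma_1$. They define effective Cartier divisors $E_i$ on $S_1$.

Let $\mathcal S$ be the stack of $e$-th roots of $E_1,\dots,E_m$, formed in the fs category. If $t_i$ is a local equation of $E_i$, a smooth chart of $\mathcal S$ is the saturation of $\{z_i^e=u_it_i\}$, where the $u_i$ are invertible variables. This chart is log smooth over $S_1$, because its chart group is obtained by freely adjoining the $z_i$. Its lattices are cut out by the conditions $\phi_i\in\ZZ$, so they are those of $\Sigma'$. Hence $\mathcal S$ is regular with snc boundary. Its coarse space is $S_1$, and its stabilizers are subgroups of $\mu_e^m$. They act faithfully on the sum $\mathcal E$ of the $m$ root line bundles.

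Choose $N>\dim S$. Let $\mathcal P=\PP((\mathcal E\oplus\OO)^{\oplus N})$, and let $r$ be its relative dimension over $\mathcal S$. A power of $\OO(1)$ descends to the coarse space $P$, and shows that $P$ is projective over $S_1$. The locus $P^\circ$ of trivial stabilizers is an open subscheme of $P$. It is smooth over $\mathcal S$, so it is regular with snc boundary. A point with nontrivial stabilizer lies in an eigenspace of one of finitely many nontrivial subgroups. Each such eigenspace has codimension at least $N$. Therefore the fibers of $P\setminus P^\circ$ over $\Spec R_0$ have dimension less than $r$.

Embed $P$ in a projective space over $R_0$. Every stratum of $P^\circ$ lies in the special fiber or misses it. By the usual dimension count, a general hyperplane in either fiber contains no embedded tangent space of a stratum in that fiber, and no component of that fiber of $P\setminus P^\circ$. Some hyperplane over $R_0$ is general in both fibers, since the lifts of a given hyperplane are Zariski dense. If the residue field is finite, we first make a finite \'etale extension of $R_0$, which is harmless. At each point of such a hyperplane section of $P^\circ$, its equation and those of the boundary are part of a regular system of parameters.

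Repeat this $r$ times. The result is closed in $P$, lies in $P^\circ$, and is regular and transverse to all strata. It meets every fiber of $P\to S_1$, since these are projective of dimension $r$. Its generic fiber over $R_0$ has the same dimension as that of $S_1$. Take for $S'$ a component dominating $S_1$, with the induced boundary $D'$.
\end{proof}

\subsection{End of the proof}
By Theorem \ref{thm:logsmooth}, (L4) and Lemma \ref{lem:logblowup}, we may assume that $X$ is regular with snc boundary and log smooth over an snc pair $(S,D)$. Apply Theorem \ref{thm:alt} to the induced map of cone complexes $\Theta\to\Sigma$. Let $(S',D')$ be given by Lemma \ref{lem:cover}.

The pullback of $X$ to $S'$ is the fs base change. Its cone complex therefore maps to $\Theta\times_\Sigma\Sigma'$ by a local isomorphism. The subdivision $\Theta'$ defines a log blow-up $X'$ of this pullback. It is a model by Lemma \ref{lem:logblowup}, and it is log smooth over $(S',D')$. Since $\Theta'$ is regular, $X'$ is regular with snc boundary $E$.

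Semistability of $\Theta'\to\Sigma'$ says that each primitive ray generator maps to zero or to a primitive ray generator. So, up to units, the local equations of $D'$ are products of disjoint nonempty sets of local equations of $E$. The units can be absorbed into the latter. This proves Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $k$ be the ground field and $G$ the group. Choose a projective variety $S$ with function field $k(X)^G$. The extension $k(X)/k(S)$ is regular, and by Rosenlicht's theorem the geometric generic fiber of $X\dashrightarrow S$ has a dense orbit. By hypothesis this orbit is spherical. So the closure of the graph in $X\times S$ is a spherical family over $S$. The scheme $X'$ given by Theorem \ref{thm:main} is the required alteration.
\end{proof}

\section{Resolution without base change}

We now prove Theorem \ref{thm:res}, using the system (b) of \S\ref{sec:val}. The value group and the residue field may now be wild over those of the base, so we need a different local statement. Results of this type are due to Knaf--Kuhlmann \cite{KK}, Temkin \cite{Tem13}, Cutkosky \cite{Cut} and Datta \cite{Datta}. We include a proof of the form that we use.

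Let $R$ be a field or an excellent discrete valuation ring. Let $V$ be an Abhyankar valuation ring, dominating $R$, of a finitely generated extension $F$ of $\Frac R$. Its value group $\Gamma$ is free of finite rank $c$. Let $\kappa$ be its residue field. A \emph{chart} is a regular local ring $A$, together with a regular system of parameters $x=(x_1,\dots,x_c)$, such that
\begin{itemize}
\item $A$ is essentially of finite type over $R$, with fraction field $F$;
\item $V$ dominates $A$, and $A$ has residue field $\kappa$;
\item the values of the $x_i$ form a basis of $\Gamma$.
\end{itemize}
Let $x'\subset\mf m_V$ be a basis of the group of Laurent monomials in $x$ such that each $x_i$ is a product of elements of $x'$. Then $A[x']_{(x')}$ is again a chart, since its dimension is at least $c$ by Abhyankar's inequality. We call it a \emph{transform} of $A$. We shall use Perron's lemma: finitely many positive elements of $\Gamma$ always lie in the monoid generated by a basis of positive elements \cite[\S4]{KK}.

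\begin{lemma}\label{lem:chart}
Charts exist. Given a chart and finitely many nonzero elements of $V$, there is a transform in which each of them is a unit times a monomial.
\end{lemma}

\begin{proof}
A nonzero element of a regular local ring is a finite sum of units times distinct monomials in the parameters. By Perron's lemma, in a suitable transform the monomial of least value divides the others. Applying this to numerators and denominators proves the second assertion. The same argument applies to elements of $V^h$, which is the union of the henselizations of the transforms.

For existence, choose $z_1,\dots,z_c\in\mf m_V$ with independent values, including a uniformizer of $R$ if $R$ is not a field. Choose $w$ lifting a transcendence basis of $\kappa$ over the residue field of $R$. Then $R[w,z]_{(z)}$ is a chart for the restriction of $V$ to its fraction field $F_0$, and $F/F_0$ is finite. Let $\Gamma_0$ and $\kappa_0$ be the value group and residue field of $F_0$.

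Choose $x_1,\dots,x_c\in F$ whose values form a basis of $\Gamma$, and write $x^\gamma$ for the Laurent monomial of value $\gamma$. Write $z_i=u_ix^{\gamma_i}$ with $u_i\in V^\times$. Choose $b_1=1,b_2,\dots,b_q\in V$ lifting a basis of $\kappa/\kappa_0$. Let $\gamma$ run through representatives of $\Gamma/\Gamma_0$ which include $0$. By Theorem \ref{thm:kuh}, the elements $b_jx^\gamma$ form a basis of $F^h/F_0^h$. The value of a linear combination of them is the least value of its terms.

Expand the elements $b_jb_k$ and $u_i^{\pm1}$ in this basis. Choose a transform $A_1$ of $R[w,z]_{(z)}$ such that all the nonzero coefficients are units of $A_1^h$ times Laurent monomials in $z$, and such that $F\subset\Frac(A_1^h)(b,x)$. Next choose a basis $x'\subset\mf m_V$ of the Laurent monomials in $x$. By Perron's lemma, we may assume that its values generate a monoid containing the values of the parameters of $A_1$ and of all the terms in our expansions.

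In the ring $A_1^h[b,u^{\pm1},x']\subset V^h$, the ideal $(x')$ contains the parameters of $A_1$ and all the terms of positive value. The remaining terms lie in $\sum_jA_1^hb_j$. So the quotient by $(x')$ is spanned over $\kappa_0$ by the $b_j$, and hence equals $\kappa$. The localization $C$ at $(x')$ is therefore regular of dimension $c$.

Let $A$ be the localization, at the center of $V$, of the normalization of $A_1[b,u^{\pm1},x']$ in $F$. Then $A\subset C$, as $C$ is normal. The corresponding localization of $A\otimes_{A_1}A_1^h$ is ind-\'etale over $A$. It is thus a domain algebraic over $A$, so it embeds in $V^h$, and its image is $C$. Hence $A\to C$ is faithfully flat with $\mf m_AC=(x')C$. We conclude that $\mf m_A=(x')$ and that $A$ is a chart.
\end{proof}

\begin{proposition}\label{prop:fiber}
Let $S$ be as in Theorem \ref{thm:res}, and let $s\in S$. Put $D=\{s\}$ if $s$ has codimension $1$, and $D=\varnothing$ otherwise. There is a model $X^s$ over $S$ such that every model $Y\to X^s$ over $S$ is log regular near the fiber over $s$, with boundary $H_Y\cup f^{-1}(D)$.
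\end{proposition}

\begin{proof}
Let $(y_i)$ be a point of the limit lying over $s$, and let $V$ be its valuation ring. By Proposition \ref{prop:abh} and Lemma \ref{lem:chart}, there is a chart $(A,x)$ over $\OO_{S,s}$. Choose a model $X_1$ such that $A\subset\OO_{X_1,\xi_1}$ and the $x_k$ are boundary functions at $\xi_1$. Choose a nonzero $h\in\OO_{X_1,\xi_1}$ vanishing on $H_{X_1}\cup f^{-1}(D)$. Let $A'=A[x']_{(x')}$ be a transform which contains $\OO_{X_1,\xi_1}$ and in which $h$ is a unit times a monomial.

Then $A'$ is a localization of $\OO_{X_1,\xi_1}[x']$. By Remark \ref{rem:blowup}, it equals $\OO_{X_2,\xi_2}$ for some model $X_2$. In $\Spec A'$ we have
\[
H_{X_2}\cup f^{-1}(D)=\Bigl\{\prod x'_k=0\Bigr\}.
\]
Indeed, the left side lies in $\{h=0\}$, and the $x_k'$ are boundary functions. By excellence, $X_2$ is regular with snc boundary near $\xi_2$. By translation, the same holds near $y_2$.

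By Lemma \ref{lem:compact}, the preimages of finitely many such regular open sets cover the fiber over $s$ of some model $X^s$. Near this fiber, Proposition \ref{prop:mono} and (L3) show that every model $Y\to X^s$ is \'etale locally a log blow-up of one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
By (L4) and Lemma \ref{lem:logblowup}, it suffices to find a model $Y$ which is log regular with boundary $H_Y\cup f^{-1}(D)$ for a finite set $D$. If $S$ is local, apply Proposition \ref{prop:fiber} to its closed point and use properness.

Otherwise $K$ has characteristic $0$. Apply Proposition \ref{prop:fiber} to the generic point, resolve near the generic fiber by (L4), and extend the ideals blown up to all of $S$. We get a model $X_1$ which, over a dense open $S^\circ\subset S$, is smooth with $H_{X_1}$ a relative snc divisor. Let $Y$ dominate $X_1$ and the finitely many $X^s$ with $s\notin S^\circ$. Then $Y$ is log regular near the fibers over $S\setminus S^\circ$.

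Apply Proposition \ref{prop:mono} to $Y\to X_1$. The finitely many functions which occur have divisors supported over $H_{X_1}\cup f^{-1}(D)$, for some finite set $D\supset S\setminus S^\circ$. Over $S^\circ$ this union is an snc divisor. By (L3), $Y$ is log regular there as well.
\end{proof}

\end{document}
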